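\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An inverse spectral problem for self-similar processes]{The inverse spectral problem for spectrally negative self-similar Markov processes and the zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive self-similar Markov process without positive jumps, killed at level $1$, has a discrete spectrum which is in general not real. We determine which sequences occur as such spectra, among those lying in a sector and growing regularly. The necessary and sufficient conditions are that the bottom eigenvalue be real, simple and dominant, and that the trace $k(t)=\sum e^{-\lambda t}$ satisfy $-k'\geq\epsilon k^2$ for some $\epsilon>0$. This is a converse to Patie's theorem that the first passage times of these processes are self-decomposable. We construct the processes explicitly, and we show that those with a given spectrum always form a half-line. As an application, we prove unconditionally that the numbers $-(\rho-\frac12)^2$, where $\rho$ runs through the zeros of the Riemann zeta function in the upper half-plane, form the spectrum of such a process. Up to a Gaussian factor, this answers a question of Konstantopoulos, Patie and Sarkar.
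\end{abstract}

\maketitle

\section{Introduction}

The time that a reflected diffusion needs to cross an interval is a sum of independent exponential variables, whose rates are the eigenvalues of its generator \cite{Kent}. Krein's theory of strings leads back from spectral data to the diffusion \cite{DM}. Both facts rest on self-adjointness, which is lost for processes that jump in one direction only.

For self-similar processes without positive jumps, the direct problem was solved by Patie \cite{Patie}. If $\psi$ is the Laplace exponent of the underlying L\'evy process, the passage time from $0$ to $1$ has Laplace transform $1/\I_\psi$, where
\begin{equation}\label{eq:I}
\I_\psi(q)=\sum_{n=0}^\infty\frac{q^n}{\psi(1)\cdots\psi(n)},
\end{equation}
and its law is self-decomposable. Up to sign, the zeros of $\I_\psi$ are the eigenvalues of the process killed at $1$.

Little is known about these zeros. Konstantopoulos, Patie and Sarkar \cite{KPS} showed that the functions $t\mapsto\I_\psi(-t^2)$ with $\psi(1/2)\geq0$ solve van Dantzig's problem. They call this class $\mathbb D_P$, and allow killing in $\psi$. They found a family of exponents for which the zeros are real, gave examples where they are not, and asked whether Riemann's $\Xi$ function belongs to $\mathbb D_P$. Polson \cite{Polson} and Sra \cite{Sra} have since proved that $\Xi$ has the self-decomposability property which membership would imply. To our knowledge, no general result allows one to pass from such a property, or from any other information on the zeros, to the existence of $\psi$.

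In this paper we prove such a result. A self-decomposable passage time forces the trace $k(t)=\sum e^{-\lambda t}$ to be non-increasing. We show that, for regular sequences in a sector, a strict form of this condition and a Perron condition on the bottom eigenvalue are together necessary and sufficient. The exponent $\psi$ is given by an explicit series, and it is unique up to one real parameter, which adds a constant to the passage time. It follows that $e^{-ct^2}\Xi(t)/\Xi(0)$ belongs to $\mathbb D_P$ for all large $c$. We do not decide whether one can take $c=0$. It also follows that the class contains, up to a Gaussian factor, every Lee--Yang function of a bounded variable whose first zero is simple.

The closest analogue that we know is the theorem of Boyle and Handelman \cite{BH}, see also Laffey \cite{Laffey}. It describes the non-zero spectra of primitive matrices by a Perron condition and positivity of traces, provided that enough zero eigenvalues may be appended. Here the factor $e^{cq}$ plays the role of the appended zeros. Our proofs are different. They use a shear of the paths and a saddle point estimate which is uniform in a sector wider than a half-plane.

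The rest of this section fixes the notation. The results are stated in Section 2 and proved in Section 3. Section 4 works out some examples.

\subsection{Notation and preliminaries}

\subsubsection{Laws on the half-line}
Let $T\geq0$ be a random variable with
\begin{equation}\label{eq:id}
-\log\E[e^{-qT}]=d_0q+\int_0^\infty(1-e^{-qt})\ell(t)\frac{dt}t,\qquad d_0\geq0,\ \ell\geq0.
\end{equation}
Then $T$ is infinitely divisible. The self-decomposable laws on $[0,\infty)$ are exactly those of this form with $\ell$ non-increasing \cite{SvH}. Put $\ell=0$ on $(-\infty,0]$. Differentiating \eqref{eq:id} and inverting the Laplace transform gives
\begin{equation}\label{eq:bias}
t\,\P(T\in dt)=d_0\P(T\in dt)+\E[\ell(t-T)]\,dt.
\end{equation}

\subsubsection{The processes}
Let $\K$ be the set of functions
\[
\psi(u)=mu+\frac\sigma2u^2+\int_0^\infty\big(e^{-uy}-1+uy\mathbf 1_{\{y\leq1\}}\big)\nu(dy),\qquad u\geq0,
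\]
with $m\in\mathbb R$, $\sigma\geq0$, $\nu\geq0$, $\int(1\wedge y^2)\nu(dy)<\infty$ and $\psi(1)>0$. The third differences of $\psi$ on the integers are
\begin{equation}\label{eq:diff}
\Delta^3\psi(n)=-\int_0^\infty e^{-ny}(1-e^{-y})^3\nu(dy).
\end{equation}
Hence the values $\psi(1),\psi(2),\ldots$ determine $\nu$, and then $\psi$. This remains true if $\nu$ is signed.

Each $\psi\in\K$ is the Laplace exponent of a L\'evy process $\xi$ without positive jumps. Lamperti's time change \cite{Lamperti}, \cite[Ch.~13]{Kyp} turns $e^\xi$ into a self-similar Markov process $X$ of index $1$. Other indices reduce to this one by taking a power of $X$. If $\psi'(0+)<0$, then $X$ reaches $0$, and we continue it by Rivero's recurrent extension \cite{Rivero}, which leaves $0$ continuously and spends no time there. In all cases $X$ is a Feller process on $[0,\infty)$ without positive jumps. Write $\P_x$ for its law from $x$, and $\kappa_a$ for the hitting time of $a$. By \cite[Theorems 2.1 and 2.6]{Patie},
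\begin{equation}\label{eq:patie}
\E_x[e^{-q\kappa_a}]=\frac{\I_\psi(qx)}{\I_\psi(qa)},\qquad 0\leq x\leq a,\ q\geq0,
\end{equation}
and $\kappa_1$ is self-decomposable under $\P_0$. Convexity gives $\psi(n)\geq n\psi(1)$, so $\I_\psi$ is entire of exponential type.

\subsubsection{The spectrum}
The Green operator of $X$ killed at $1$ is
\[
Gf(x)=\E_x\int_0^{\kappa_1}f(X_t)\,dt,\qquad 0\leq x\leq1.
\]
The \emph{spectrum} of $\psi$, or of $X$, is the sequence of reciprocals of the non-zero eigenvalues of $G$ on $C[0,1]$, repeated according to algebraic multiplicity.

\begin{prop}\label{prop:spec}
The operator $G$ is compact on $C[0,1]$. The spectrum of $\psi$ is the sequence of zeros of $\lambda\mapsto\I_\psi(-\lambda)$, with multiplicities.
\end{prop}

\begin{proof}
By the Markov property and \eqref{eq:patie}, $qG[\I_\psi(q\,\cdot)](x)=\I_\psi(q)-\I_\psi(qx)$. With $e_n(x)=x^n$, this says $Ge_n=(e_0-e_{n+1})/\psi(n+1)$. Let $W$ be the scale function of $\xi$, the non-negative non-decreasing function with Laplace transform $1/\psi$ on $[1,\infty)$. Set
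\[
Vf(x)=\int_0^xW(\log(x/r))f(r)\,dr.
\]
Then $Ve_n=e_{n+1}/\psi(n+1)$, so $Gf=Vf(1)e_0-Vf$ by density. The kernel of $V$ is non-decreasing in $x$. Hence $|Vf(x)-Vf(x')|\leq\|f\|\,|x-x'|/\psi(1)$, and $V$ is compact. By positivity, $\|V^n\|=V^ne_0(1)=1/(\psi(1)\cdots\psi(n))$, so $V$ is quasi-nilpotent. Thus $G$ is a rank one perturbation of $-V$, and the perturbation determinant at $-1/q$ is
\[
1+q\big[V(\mathrm{Id}-qV)^{-1}e_0\big](1)=\I_\psi(q).
\]
The Weinstein--Aronszajn formula \cite[Ch.~IV, \S6]{Kato} gives the claim.
\end{proof}

\subsubsection{Sequences}
Let $\Lambda$ be a non-empty sequence of non-zero complex numbers, finite or infinite, with repetitions allowed. We call $\Lambda$ \emph{admissible} if it is invariant under conjugation and, for some $\theta<\pi/2$ and $0<p<1$,
\[
|\arg\lambda|\leq\theta\quad(\lambda\in\Lambda),\qquad\sum_{\lambda\in\Lambda}|\lambda|^{-p}<\infty.
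\]
Let $N(r)$ be the number of terms with $|\lambda|\leq r$. An admissible sequence is \emph{regular} if it is finite, or if there are $0<a_1\leq a_2<1$ and $C$ such that
\begin{equation}\label{eq:reg}
C^{-1}(R/r)^{a_1}\leq\frac{N(R)}{N(r)}\leq C(R/r)^{a_2},\qquad R\geq r\geq\min|\lambda|.
\end{equation}
For instance, \eqref{eq:reg} holds if $|\lambda_n|\asymp n^{b}(\log n)^{b'}$ with $b>1$.

To an admissible sequence we attach the functions
\[
P(z)=\prod_{\lambda}\Big(1+\frac z\lambda\Big)=\sum_{j\geq0}p_jz^j,\qquad
\varphi(z)=\frac{zP'(z)}{P(z)}=\sum_\lambda\frac z{z+\lambda},
\]
\[
k(t)=\sum_\lambda e^{-\lambda t},\qquad h(t)=-k'(t),\qquad\omega(r)=\sum_\lambda\frac r{r+|\lambda|}.
\]
Termwise integration gives, for $q>0$,
\begin{equation}\label{eq:lk}
\begin{gathered}
\log P(q)=\int_0^\infty(1-e^{-qt})k(t)\frac{dt}t,\\
\varphi(q)=q\int_0^\infty e^{-qt}k(t)\,dt=\int_0^\infty(1-e^{-qt})h(t)\,dt.
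\end{gathered}
\end{equation}
From now on, $C$ denotes constants depending only on $\Lambda$. The function $\omega$ increases, $\omega(r)/r$ decreases and is bounded, and $\omega(r)\leq Cr^p$. Comparing terms, we get
\begin{equation}\label{eq:bounds}
\varphi(r)\geq\omega(r)\cos\theta,\qquad |k(t)|+|th(t)|\leq C\omega(1/|t|)
\end{equation}
for $r>0$ and $|\arg t|\leq(\pi/2-\theta)/2$. If \eqref{eq:reg} holds, then $\omega(r)=\int_0^\infty rN(x)(r+x)^{-2}dx$ is comparable to $N(r)$ for large $r$. In that case $\omega$ also satisfies \eqref{eq:reg} for $R\geq r\geq1$.

Finally, for $c>0$ we put
\[
[z]_j=z\Big(z-\frac1c\Big)\cdots\Big(z-\frac{j-1}c\Big),\qquad [z]_0=1,
\]
and
\begin{equation}\label{eq:psic}
P_c(z)=\sum_{j\geq0}p_j[z]_j,\qquad\psi_c(u)=\frac uc\,\frac{P_c((u-1)/c)}{P_c(u/c)}.
\end{equation}
Since $P$ has exponential type zero, $(j!|p_j|)^{1/j}\to0$. Comparison with the binomial series shows that $P_c$ is entire of exponential type zero, and that $P_c\to P$ locally uniformly as $c\to\infty$.

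\section{Main results}

We begin with uniqueness, for which no assumption on the spectrum is needed.

\begin{thm}\label{thm:shear}
For every $\psi\in\K$ and $c>0$, there is a unique $\tilde\psi\in\K$ such that
\begin{equation}\label{eq:iso}
\I_{\tilde\psi}(q)=e^{cq}\I_\psi(q).
\end{equation}
The elements of $\K$ with the same spectrum as $\psi$ correspond bijectively, through \eqref{eq:iso}, to the points $c$ of a half-line of $\mathbb R$.
\end{thm}

The main theorem concerns existence. It involves the following conditions.
\begin{itemize}
\item[(A)] $\Lambda$ has a real term $\lambda_1$ of multiplicity one, and $\Re\lambda>\lambda_1$ for all other terms.
\item[(B)] There is $\epsilon>0$ such that $-k'(t)\geq\epsilon k(t)^2$ for all $t>0$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Lambda$ be admissible.
\begin{enumerate}
\item If $\Lambda$ is regular, it is the spectrum of some $\psi\in\K$ if and only if {\rm(A)} and {\rm(B)} hold.
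\item Without regularity, {\rm(A)} and the inequality $k'<0$ on $(0,\infty)$ are necessary. They are sufficient if in addition
\begin{equation}\label{eq:short}
\liminf_{t\downarrow0}\frac{-k'(t)}{\omega(1/t)^2}>0.
\end{equation}
\item Under either set of sufficient conditions, and for all large $c$, the function $\psi_c$ of \eqref{eq:psic} belongs to $\K$, is positive on $(0,\infty)$, and satisfies $\I_{\psi_c}(q)=e^{cq}P(q)$. Moreover,
\begin{equation}\label{eq:rep}
\psi_c(u)=\frac uc-\int_0^\infty(1-e^{-uy})h_c(cy)\,dy,
\end{equation}
where $h_c>0$, and $h_c\to-k'$ locally uniformly on $(0,\infty)$ as $c\to\infty$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:weyl}
By \eqref{eq:lk}, $k'\leq0$ means that $1/P$ is the Laplace transform of a self-decomposable law. Condition \eqref{eq:short} is automatic for finite sequences, since $h(0+)=\sum\lambda>0$. It is also automatic under a Weyl law. Indeed, suppose that $\Lambda$ is regular and that $N(r)^{-1}\sum\delta_{\lambda/r}$ converges vaguely to $d(x^a)\,\mu(d\vartheta)$ in polar coordinates, with $0<a<1$ and $\mu$ a probability. Then
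\[
\frac{th(t)}{N(1/t)}\longrightarrow a\Gamma(1+a)\int\cos(a\vartheta)\,\mu(d\vartheta)>0\qquad(t\downarrow0).
\]
In both cases, the spectra are thus characterized by (A) and $k'<0$.
\end{remark}

Let $\Xi(t)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, where $s=\frac12+it$.

\begin{thm}\label{thm:zeta}
For every large $c$ there is $\psi\in\K$, positive on $(0,\infty)$, such that
\[
e^{-ct^2}\,\frac{\Xi(t)}{\Xi(0)}=\sum_{n=0}^\infty\frac{(-1)^nt^{2n}}{\psi(1)\cdots\psi(n)},\qquad t\in\mathbb C.
\]
In particular, this function belongs to $\mathbb D_P$. The spectrum of the associated self-similar Markov process consists exactly of the numbers $-(\rho-\frac12)^2$, where $\rho$ runs through the zeros of $\zeta$ with $\Im\rho>0$, with multiplicities.
\end{thm}

\begin{remark}
The Riemann hypothesis is equivalent to this spectrum being real. The theorem is no evidence for the hypothesis, however. Its proof would work equally well if there were zeros off the critical line above height $100$.
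\end{remark}

For real sequences, only the Perron condition remains.

\begin{cor}\label{cor:real}
A regular sequence of positive numbers is a spectrum if and only if its smallest term is simple. In particular, let $f$ be the characteristic function of a bounded, symmetric, non-constant variable, and assume that $f$ has only real zeros. Then $e^{-ct^2}f(t)=\I_\psi(-t^2)$ for some $c$ and some $\psi\in\K$ if and only if the first positive zero of $f$ is simple. In that case $e^{-ct^2}f(t)$ belongs to $\mathbb D_P$ for all large $c$.
\end{cor}

If we give up self-similarity, self-decomposability can be replaced by infinite divisibility, again in a strict form.

\begin{cor}\label{cor:id}
Let $\Lambda$ be regular and satisfy {\rm(A)}. Assume that $k>0$ on $(0,\infty)$ and that the inequality in {\rm(B)} holds for small $t$. Then $\Lambda$ is the spectrum of a strong Markov process on $[0,1]$ which has no positive jumps and reaches $1$ almost surely. Its passage time from $0$ to $1$ has Laplace transform $e^{-cq}/P(q)$ for some $c>0$.
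\end{cor}

Finally, in the sense of weak limits, the converse of Patie's theorem needs no assumption.

\begin{prop}\label{prop:closure}
Every self-decomposable law on $[0,\infty)$ is the weak limit, as $c\to\infty$, of the law of $\kappa_1-c$ under $\P_0$, for suitable exponents in $\K$ depending on $c$.
\end{prop}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:shear}}
We shear the graph of $X$. For L\'evy processes, the same first passage construction underlies Bertoin's work on the Burgers equation \cite{Bertoin}. Put
\[
Z_t=t+c(X_t-X_0),\qquad\tau_u=\inf\{t\geq0:Z_t>u\},\qquad Y_u=X_{\tau_u}.
\]
We have $\tau_u\leq u+cX_0$. Since $Z$ has no positive jumps, $Z_{\tau_u}=u$, that is,
\begin{equation}\label{eq:Y}
Y_u=X_0+\frac{u-\tau_u}c.
\end{equation}
Thus $Y$ is c\`adl\`ag and $Y_u-u/c$ is non-increasing. From any starting point $X$ takes larger values immediately, so $\tau_0=0$ almost surely.

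The functional $Z$ is additive. Therefore, if $U$ is a finite stopping time of the time-changed filtration, $Y_{U+\cdot}$ is obtained from $X_{\tau_U+\cdot}$ by the same construction. Hence $Y$ inherits the strong Markov property and, because $\tau_0=0$, quasi-left-continuity. Replacing $X$ by $(aX_{t/a})$ replaces $Y$ by $(aY_{u/a})$. So $Y$, stopped at its first zero $\varsigma$, is a positive self-similar Markov process of index $1$ without positive jumps. Let $\tilde\xi$ be its Lamperti L\'evy process, possibly killed, and let $\tilde\psi$ be the Laplace exponent of $\tilde\xi$.

We first exclude killing, which would mean that $Y$ jumps to $0$. Note that $\P_y(X_t=0)=0$ for all $t>0$ and $y\geq0$. For $y=0$ this follows from scaling, since $X$ spends no time at $0$. For $y>0$ it then follows from the strong Markov property, since $\kappa_0=y\int_0^\infty e^{\xi_s}ds$ is either infinite or without atoms \cite{BLM}. Suppose now that $Y$ jumps to $0$ at time $u$, and take a rational $r\in(\tau_{u-},\tau_u)$. Then $u=\sup_{t\leq r}Z_t$. By \eqref{eq:Y}, $X$ vanishes at the time $cX_0+\sup_{t\leq r}Z_t$, which exceeds $r$ and is known at time $r$. By the Markov property, this has probability zero.

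It remains to identify $\tilde\psi$. Write $F(q)=e^{cq}\I_\psi(q)=\sum b_nq^n$, and start from $X_0=1$. By \eqref{eq:patie}, $e^{-qt}\I_\psi(qX_t)$ stopped at $\kappa_a$ is a bounded martingale. Also $\tau_u\leq\kappa_a$ if $a>1+u/c$. Optional stopping and \eqref{eq:Y} give $\E_1[F(qY_u)]=e^{qu}F(q)$. Comparing the coefficients of $q^n$, $n\geq1$, we obtain
\[
\E_1[Y_u^n]=1+\frac{b_{n-1}}{b_n}u+o(u),\qquad u\downarrow0.
\]
On the other hand, $e^{n\tilde\xi_t}-\tilde\psi(n)\int_0^te^{n\tilde\xi_s}ds$ is a martingale. Since $Y_u\leq1+u/c$, Lamperti's time change gives
\[
\E_1[Y_{u\wedge\varsigma}^n]=1+\tilde\psi(n)\,\E_1\int_0^{u\wedge\varsigma}Y_v^{n-1}dv=1+\tilde\psi(n)u+o(u).
\]
The two expectations differ by at most $(u/c)^n\P_1(\varsigma\leq u)=o(u)$. Hence $\tilde\psi(n)=b_{n-1}/b_n>0$. This shows that $\tilde\psi\in\K$ and that \eqref{eq:iso} holds. Uniqueness follows from \eqref{eq:diff}.

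By Proposition \ref{prop:spec} and Hadamard's theorem, two exponents have the same spectrum if and only if \eqref{eq:iso} holds for some real $c$. We have just shown that the set of such $c$ is stable under translation to the right. It is bounded below, because $c+1/\psi(1)=1/\tilde\psi(1)>0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Lambda$ be admissible, and set
\[
R_c(z)=\sum_{j\geq0}jp_j[z]_j,\qquad\varphi_c=R_c/P_c.
\]
As for $P_c$, we have $R_c(z)\to zP'(z)$ locally uniformly. The identity $cz([z]_j-[z-1/c]_j)=j[z]_j$ gives
\begin{equation}\label{eq:psiphi}
\psi_c(u)=\frac{u-\varphi_c(u/c)}c.
\end{equation}
The Taylor coefficients of $F_c(q)=e^{cq}P(q)$ are $b_n=c^nP_c(n/c)/n!$. Thus, whenever $P_c(n/c)\neq0$,
\begin{equation}\label{eq:rec}
b_n\psi_c(n)=b_{n-1}.
\end{equation}
We shall show that, for large $c$, $\psi_c$ has the form \eqref{eq:rep} with a real function $h_c$. The theorem then becomes a question about the sign of $h_c$.

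\subsubsection{A uniform saddle point estimate}
Fix $0<\delta\leq\min\{1/10,(\pi/2-\theta)/4\}$. We may decrease $\delta$ later. Let
\[
S=\{z:\ |z|\geq1,\ |\arg z|\leq\pi/2+2\delta\}.
\]

\begin{lemma}\label{lem:saddle}
For all large $c$ and all $z\in S$, we have $P_c(z)\neq0$ and
\[
|\varphi_c(z)-\varphi(z)|\leq C\,\frac{\omega(|z|)^2}{c|z|}.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\vartheta=\arg z\geq0$, so that $\vartheta\leq\pi/2+1/5$. Put $s=cz$, $\omega=\omega(|z|)$ and $\varepsilon=\omega/|s|$. Then $|s|\geq c$, $\omega\geq\omega(1)$ and $\varepsilon\leq C/c$. All estimates below are uniform in $z$.

\emph{Step 1: integral representation.} We have $[z]_j=c^{-j}\Gamma(s+1)/\Gamma(s+1-j)$. Hankel's formula for $1/\Gamma$ therefore gives
\[
P_c(z)=\frac{\Gamma(s+1)}{2\pi i\,c^s}\int e^{cq}P(q)q^{-s-1}dq,
\]
along a contour which comes from $-\infty$ below the negative axis and returns there above it. Termwise integration is allowed because $\sum|p_j||q|^j=e^{o(|q|)}$. The same formula holds for $R_c$, with $qP'(q)$ in place of $P(q)$. Substitute $q=zw$, and let $f(w)=w-1-\log w$ with $\log w=\log q-\log z$. Up to a common non-zero factor, $P_c(z)$ and $R_c(z)$ are equal to
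\[
J_0=\int e^{sf(w)}\frac{P(zw)}{P(z)}\frac{dw}w,\qquad J_1=\int e^{sf(w)}\frac{zP'(zw)}{P(z)}\,dw.
\]

\emph{Step 2: the contour.} We describe it in the variable $v=q/|z|=v_0w$, where $v_0=e^{i\vartheta}$. Write $\Re(sf(w))=|s|U$, so that $dU=\Re\big((1-v_0/v)dv\big)$.

The contour contains the segment $w=1+i\tau e^{-i\vartheta/2}$, $-1/2\leq\tau\leq2$. On it, $\Re w\geq1/2$, $|w|\leq3$ and $dU/d\tau=-\tau\Re(1/w)$. Hence $U\leq-\tau^2/36$.

At $\tau=2$ we have $\Im v=\sin\vartheta+2\cos(\vartheta/2)\geq2$. From there we go horizontally to the left. As $|v|\geq2$, $U$ decreases at rate at least $1/2$.

At $\tau=-1/2$ we have $\Re v=\cos\vartheta+\frac12\sin(\vartheta/2)>0$, $\Im v<\Im v_0$ and $|v|\geq1/2$. From there we turn clockwise around $0$, at constant modulus, until $\arg v=-\pi$. On this arc, the derivative of $U$ with respect to the angle travelled is $\Im(v-v_0)\leq0$. We then follow the lower side of the negative axis to $-\infty$. There $U$ decreases at rate $1+\cos\vartheta/|v|\geq3/5$.

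Let $r_0=\frac14\sin\delta$, and call the piece $|\tau|\leq r_0$ of the segment the central piece. We have shown that, for some $\eta>0$ depending only on $\delta$,
\[
U\leq-\eta(1+|w|)\quad\text{outside the central piece.}
\]
Also $|w|\geq1/2$ on the whole contour.

\emph{Step 3: the outer part.} If $|\arg z'|\leq\pi/2+3\delta$, the angle between $z'$ and $-\lambda$ is at least $\delta$, so
\begin{equation}\label{eq:angle}
|z'+\lambda|\geq(|z'|+|\lambda|)\sin(\delta/2).
\end{equation}
Consequently, for all $w\in\mathbb C$,
\[
\Big|\frac{P(zw)}{P(z)}\Big|\leq\prod_\lambda\Big(1+\frac{|z||w-1|}{|z+\lambda|}\Big)\leq e^{C\omega(1+|w|)}.
\]
By Cauchy's estimate, $zP'(zw)/P(z)$ obeys a bound of the same form. Since $\omega=\varepsilon|s|$, the contour outside the central piece contributes $O(e^{-\eta|s|/2})$ to $J_0$ and $J_1$ when $c$ is large.

\emph{Step 4: the central piece.} In the disc $|w-1|\leq4r_0$, \eqref{eq:angle} gives $|\varphi(zw)|\leq C\omega$. There, $e^{sf(w)}P(zw)/P(z)=e^{sg(w)}$, where
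\[
g(w)=f(w)+\frac1s\int_1^w\varphi(zw')\frac{dw'}{w'}=f(w)+O(\varepsilon).
\]
We have $wg'(w)=w-1+\varphi(zw)/s$. By Rouch\'e's theorem, $g'$ has a zero $w_*=1+O(\varepsilon)$, and $g(w_*)=O(\varepsilon)$. Translate the central piece by $w_*-1$. The two segments needed to reconnect the contour have length $O(\varepsilon)$, and they too contribute $O(e^{-\eta|s|/2})$.

On the translated piece $w=w_*+i\tau e^{-i\vartheta/2}$, write $s(g(w)-g(w_*))=-|s|\chi(\tau)$. The function $\chi$ is holomorphic and uniformly bounded for $|\tau|\leq2r_0$. It satisfies $\chi(0)=\chi'(0)=0$ and $\chi''(\tau)=w^{-2}+O(\varepsilon)$. Thus $\Re\chi''\geq1/2$ on $[-r_0,r_0]$, and on this interval Taylor's formula gives
\[
e^{-|s|\chi(\tau)}=e^{-|s|\chi''(0)\tau^2/2}\Big(1-\frac{|s|\chi'''(0)\tau^3}6\Big)+O\big((|s|\tau^4+|s|^2\tau^6)e^{-|s|\tau^2/4}\big).
\]
Odd terms integrate to zero. So, for any $A$ holomorphic and bounded by $M$ in the disc,
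\[
\int_{-r_0}^{r_0}e^{-|s|\chi(\tau)}A(w)\,d\tau=\Big(\frac{2\pi}{|s|\chi''(0)}\Big)^{1/2}\big(A(w_*)+O(M/|s|)\big).
\]
Apply this to $A=1/w$ and to $A=\varphi(zw)/w$. The other contributions, divided by $e^{sg(w_*)}$, are $O(e^{-\eta|s|/4})$. We conclude that $J_0\neq0$ and
\[
\varphi_c(z)=J_1/J_0=\varphi(zw_*)+O(\omega/|s|).
\]
Finally, $\varphi(zw_*)=\varphi(z)+O(\omega\varepsilon)$ by Cauchy's estimate. Since $\omega\geq\omega(1)$, both errors are $O(\omega^2/|s|)$.
\end{proof}

\subsubsection{The L\'evy density}

\begin{lemma}\label{lem:density}
For all large $c$, $P_c$ has no zero on $[0,\infty)$, and \eqref{eq:rep} holds with a continuous real function $h_c$ such that $\int_0^\infty t|h_c(t)|dt<\infty$. Moreover:
\begin{enumerate}
\item $h_c\to h$ locally uniformly on $(0,\infty)$;
\item $|h_c(t)-h(t)|\leq Cc^{-1}\omega(1/t)^2$ for $0<t\leq1$;
\item if {\rm(A)} holds, there is $t_1$ such that $h_c>0$ on $[t_1,\infty)$ for all large $c$.
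\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C^\beta$ be the wedge $\{-\beta+re^{\pm i(\pi/2+\delta)}:r\geq0\}$, oriented upwards, and let $D^\beta$ be the closed region to its right. Take $0<\beta<\min\Re\lambda$. Since $|\Im\lambda|\leq\tan\theta\,\Re\lambda$, we can choose $\delta$ so small that $P$ has no zero in $D^\beta$. The set $D^\beta\setminus S$ is bounded. We use locally uniform convergence on this set, and Lemma \ref{lem:saddle} on $S$. It follows that, for large $c$, $P_c$ has no zero in $D^\beta$, that $|\varphi_c(z)|\leq C(1+|z|)^p$ there, and that $\varphi_c\to\varphi$. Define
\begin{equation}\label{eq:hc}
h_c(t)=-\frac1{2\pi i}\int_{\C^\beta}e^{zt}\varphi_c(z)\,dz,\qquad t>0.
\end{equation}
This function is real and continuous, and
\[
\int_0^\infty t|h_c(t)|\,dt\leq C\int_{\C^\beta}\frac{(1+|z|)^p}{(\Re z)^2}|dz|<\infty.
\]
By Fubini's theorem and Cauchy's formula in $D^\beta$, for $q>0$,
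\[
\int_0^\infty te^{-qt}h_c(t)\,dt=-\frac1{2\pi i}\int_{\C^\beta}\frac{\varphi_c(z)}{(z-q)^2}\,dz=\varphi_c'(q).
\]
Since $\varphi_c(0)=0$, we get $\varphi_c(q)=\int_0^\infty(1-e^{-qt})h_c(t)dt$. With \eqref{eq:psiphi}, this is \eqref{eq:rep}.

Termwise integration shows that \eqref{eq:hc}, with $\varphi$ in place of $\varphi_c$, represents $h$. So (1) follows by dominated convergence.

For (2), let $\C$ consist of the arc $|z|=1$, $|\arg z|\leq\pi/2+\delta$, and the two rays $|z|\geq1$, $|\arg z|=\pi/2+\delta$. For $t\leq1$ we deform $\C^\beta$ into $t^{-1}\C$, which lies in $S\cap D^\beta$. On this contour $\omega(|z|)\leq t|z|\,\omega(1/t)$. Lemma \ref{lem:saddle} gives
\[
|h_c(t)-h(t)|\leq\frac Cc\,\omega(1/t)^2\int_\C|ze^z|\,|dz|.
\]

For (3), choose $\beta'>\lambda_1$ and $\delta$ so that $-\lambda_1$ is the only zero of $P$ in $D^{\beta'}$. By Hurwitz's theorem and Lemma \ref{lem:saddle}, $P_c$ has exactly one zero $-\lambda_{1,c}$ in $D^{\beta'}$ when $c$ is large. It is simple, and real by symmetry. We have $\lambda_{1,c}\to\lambda_1$, and the residue $-r_c$ of $\varphi_c$ at this point tends to the residue $-\lambda_1$ of $\varphi$. Moving the contour to $\C^{\beta'}$ gives
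\[
h_c(t)=r_ce^{-\lambda_{1,c}t}+O(e^{-\beta't}),\qquad t\geq1,
\]
uniformly in large $c$. This proves (3).
\end{proof}

\subsubsection{Sufficiency}
Assume (A), $h>0$ and \eqref{eq:short}. Then $h(t)/\omega(1/t)^2$ is bounded below by a positive constant on $(0,1]$. The three parts of Lemma \ref{lem:density} show that $h_c>0$ on $(0,\infty)$ for large $c$. So $\psi_c$ is a Laplace exponent, by \eqref{eq:rep}. Since $\varphi_c'(0)\to\varphi'(0)$, \eqref{eq:psiphi} gives $\psi_c'(0+)>0$ for large $c$. Thus $\psi_c$ is positive on $(0,\infty)$ and belongs to $\K$. By \eqref{eq:rec}, $\I_{\psi_c}=F_c$, and Proposition \ref{prop:spec} shows that the spectrum is $\Lambda$.

Now let $\Lambda$ be regular and satisfy (A) and (B). Then $k$ is non-increasing, and it is positive near infinity by (A). Hence $k>0$, and $h>0$ by (B). It remains to check \eqref{eq:short}, and by Remark \ref{rem:weyl} we may assume that $\Lambda$ is infinite. For $r\geq1$ and $0<x<1$, we get from \eqref{eq:reg}, \eqref{eq:lk} and \eqref{eq:bounds} that
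\[
\omega(r)\cos\theta\leq r\int_0^{x/r}k(t)\,dt+k(x/r)\leq Cx^{1-a_2}\omega(r)+k(x/r).
\]
Fix $x$ with $Cx^{1-a_2}\leq\frac12\cos\theta$. Since $\omega(r)\geq x\omega(r/x)$, we obtain $k(t)\geq\frac x2\,\omega(1/t)\cos\theta$ for $t\leq x$. Together with (B), this gives \eqref{eq:short}. Part (3) and both sufficiency statements are proved.

\subsubsection{Necessity}
Suppose that the admissible sequence $\Lambda$ is the spectrum of some $\psi\in\K$. By Hadamard's theorem, $\I_\psi(q)=e^{c_1q}P(q)$ with $c_1$ real. Since $\kappa_1$ is self-decomposable, \eqref{eq:id} and \eqref{eq:lk} show that $h\geq0$. As $h$ is analytic and not identically zero, $k$ is strictly decreasing.

Fix a large $c>c_1$ and write $F=F_c$. By Theorem \ref{thm:shear}, $F=\I_{\tilde\psi}$ with $\tilde\psi\in\K$. By \eqref{eq:rec}, $\tilde\psi$ and $\psi_c$ agree on the positive integers. Hence, by \eqref{eq:diff} and Lemma \ref{lem:density}, the L\'evy measure of $\tilde\psi$ is $\nu(dy)=h_c(cy)dy$. In particular, $h_c\geq0$. Multiplying \eqref{eq:rec} by $q^n$, summing, and using \eqref{eq:rep}, we get
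\begin{equation}\label{eq:eigen}
qe^{cq}P'(q)=c\int_0^\infty\big(F(q)-F(qe^{-y})\big)\nu(dy),\qquad q\in\mathbb C.
\end{equation}
Here $\nu\neq0$, because $P$ is not constant.

\emph{Proof of {\rm(A)}.} Let $\lambda_1=\min\Re\lambda$, and let $m(\lambda)\geq0$ denote multiplicity in $\Lambda$. For $\Re q>-\lambda_1$,
\[
\varphi'(q)=\sum_\lambda\frac\lambda{(q+\lambda)^2}=\int_0^\infty te^{-qt}h(t)\,dt,
\]
so $|\varphi'(q)|\leq\varphi'(\Re q)$. Take $\lambda\in\Lambda$ with $\Re\lambda=\lambda_1$, and let $q\to-\lambda$ horizontally. We obtain
\begin{equation}\label{eq:mult}
m(\lambda)|\lambda|\leq m(\lambda_1)\lambda_1.
\end{equation}
In particular, $\lambda_1\in\Lambda$. Since $F>0$ on $(-\lambda_1,0]$, the right-hand side of \eqref{eq:eigen} is negative at $q=-\lambda_1$. Hence $m(\lambda_1)=1$, and \eqref{eq:mult} then forces $\lambda=\lambda_1$.

\emph{Proof that $h>0$.} For $y>0$, $F(qe^{-y})/F(q)$ is the Laplace transform of a variable $T_y$ of the form \eqref{eq:id}, with $d_0=c(1-e^{-y})$ and
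\[
\ell_y(t)=k(t)-k(te^y)>0,\qquad t>0.
\]
Dividing \eqref{eq:eigen} by $F(q)$ and comparing with \eqref{eq:lk}, we find
\begin{equation}\label{eq:mix}
h(t)\,dt=c\int_0^\infty\nu(dy)\,\P(T_y\in dt).
\end{equation}
By \eqref{eq:bias}, for almost every $t>0$,
\begin{equation}\label{eq:lower}
th(t)\geq c\int_0^\infty\E[\ell_y(t-T_y)]\,\nu(dy).
\end{equation}
The left-hand side is continuous, and the right-hand side is lower semicontinuous by Fatou's lemma. So \eqref{eq:lower} holds for every $t$. Since $\int_0^th>0$, \eqref{eq:mix} shows that $\P(T_y<t)>0$ on a set of positive $\nu$-measure. Thus $h(t)>0$, and part (2) is proved.

\emph{Proof of {\rm(B)} for regular $\Lambda$.} The function $h/k^2$ is continuous and positive, and it tends to infinity at infinity by (A). If $\Lambda$ is finite, it has a positive limit at $0$. Let $\Lambda$ be infinite. By \eqref{eq:bounds}, it is enough to prove \eqref{eq:short}. Take any sequence $t_j\to0$, and set
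\[
\omega_j=\omega(1/t_j),\qquad H_j(r)=\frac{t_jh(t_jr)}{\omega_j}.
\]
By \eqref{eq:bounds}, the $H_j$ are locally uniformly bounded in a sector around the positive axis. Along a subsequence they converge locally uniformly to a holomorphic function $H$, which is non-negative on $(0,\infty)$.

We claim that $H\not\equiv0$. From \eqref{eq:bounds}, from \eqref{eq:reg} for $\omega$, and from $\omega(x)\leq Cx$ for $x\leq1$, we get
\[
H_j(r)\leq C\max(r^{-1-a_1},r^{-1-a_2}),\qquad r>0.
\]
Dominated convergence then gives
\[
\int_0^\infty(1-e^{-r})H(r)\,dr=\lim_j\frac{\varphi(1/t_j)}{\omega_j}\geq\cos\theta.
\]
Being analytic, $H$ is therefore positive outside a discrete subset of $(0,\infty)$.

In \eqref{eq:lower}, take $t=t_j$ and substitute $y=t_jr/c$. This gives
\[
\frac{h(t_j)}{\omega_j^2}\geq\int_0^1\frac{t_jh_c(t_jr)}{\omega_j}\;\E\Big[\frac{\ell_y(t_j-T_y)}{t_j\omega_j}\Big]\,dr.
\]
Fix $r\in(0,1)$. The first factor tends to $H(r)$, by Lemma \ref{lem:density}(2) and because $t_j\omega_j\to0$. Next,
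\[
-\log\E[e^{-qT_y/t_j}]=\frac{cq(1-e^{-y})}{t_j}+O\big(y\varphi(q/t_j)\big)\longrightarrow qr.
\]
Thus $V_j=1-T_y/t_j$ tends to $1-r$ in probability. On $\{V_j>0\}$, the variable under the expectation equals $t_j^{-1}\int_{V_j}^{V_je^y}H_j(v)\,dv$. It therefore tends in probability to $r(1-r)H(1-r)/c$. By Fatou's lemma, along the subsequence,
\[
\liminf_j\frac{h(t_j)}{\omega_j^2}\geq\frac1c\int_0^1r(1-r)H(r)H(1-r)\,dr>0.
\]
As $(t_j)$ was arbitrary, \eqref{eq:short} follows. \qed

\subsection{Proof of Theorem \ref{thm:zeta}}
We use three classical facts, see \cite{Davenport,Edwards}. The number of zeros of $\zeta$ with $0<\Im\rho\leq T$ is asymptotic to $T\log T/2\pi$. The zeros with $0<\Im\rho\leq100$ lie on the critical line, and the first one, at height $14.13\ldots$, is simple. The sum of $\Re(1/\rho)$ over all non-trivial zeros is $0.023\ldots$.

Write $\rho=\frac12+\beta+i\gamma$ with $\gamma>0$ and $|\beta|<\frac12$, and let $\Lambda$ consist of the numbers $\lambda=(\gamma-i\beta)^2$. Then
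\[
\Re\lambda\geq\gamma^2-\tfrac14,\qquad|\Im\lambda|\leq\gamma,\qquad|\arg\lambda|\leq1/\gamma,\qquad|\lambda|\leq1+\gamma^2.
\]
By the first two facts and the symmetry $\rho\mapsto1-\bar\rho$, $\Lambda$ is regular and satisfies (A), with $199<\lambda_1<200$. The third fact and the same symmetry give $\sum_{\gamma>0}(1+\gamma^2)^{-1}<1$. Hadamard's product reads $\Xi(t)/\Xi(0)=P(-t^2)$.

It remains to check (B), which is a quantitative form of the inequality $k'<0$ of \cite{Polson,Sra}. Fix $t>0$ and put $\Sigma=\sum|\lambda|e^{-t\Re\lambda}$. Call a zero bad if $\gamma>100$ and $\gamma t>1/2$. For any other zero, $|\arg\lambda-t\Im\lambda|\leq0.51$, and so
\[
\Re(\lambda e^{-\lambda t})\geq\tfrac12|\lambda|e^{-t\Re\lambda}.
\]
For a bad zero, $t(\Re\lambda-\lambda_1)\geq(\gamma^2-201)/(2\gamma)\geq\gamma/3$. The bad zeros thus contribute to $\Sigma$ at most
\[
e^{-\lambda_1t}\sup_{\gamma\geq100}(1+\gamma^2)^2e^{-\gamma/3}\leq e^{-\lambda_1t}\leq\Sigma/199.
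\]
Hence $h(t)\geq\frac12\Sigma-\frac32\cdot\frac{\Sigma}{199}\geq\frac14\Sigma$. By the Cauchy--Schwarz inequality, $k(t)^2\leq\Sigma\sum|\lambda|^{-1}$. So (B) holds, and Theorem \ref{thm:main}(3) applies. \qed

\subsection{Proof of Corollary \ref{cor:real}}
For a positive sequence, $k^2\leq h\sum\lambda^{-1}$, so (B) always holds. The function $f$ is even, of positive finite exponential type, and bounded on $\mathbb R$. Hence $f(t)=\prod(1-t^2/t_n^2)$, where $t_n/n$ has a positive finite limit by the Cartwright--Levinson theorem \cite{Levin}. Apply Theorem \ref{thm:main} to the regular sequence $(t_n^2)$. \qed

\subsection{Proof of Corollary \ref{cor:id}}
For $d>0$, the sequence $\Lambda+d$ is regular, satisfies (A), and has trace $e^{-dt}k(t)$. By (A), the functions $k$ and $h/k$ are bounded on each interval $[t_0,\infty)$, $t_0>0$. So $h+dk\geq\epsilon k^2$ on $(0,\infty)$ when $d$ is large, and $\Lambda+d$ satisfies (B). Theorem \ref{thm:main} provides $\psi\in\K$ with
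\[
\I_\psi(q)=e^{cq}P(q+d)/P(d).
\]
The function $g(x)=\I_\psi(-dx)$ is positive on $[0,1]$. We have $\E_x[\kappa_1^n]=n!\,G^ne_0(x)$, and the spectral radius of $G$ is $1/(\lambda_1+d)$. Hence \eqref{eq:patie}, with $a=1$, extends to $q>-\lambda_1-d$. In particular, $\E_x[e^{d\kappa_1}]=g(x)/g(1)$.

Weight $\P_x$ by $e^{d\kappa_1}g(1)/g(x)$. This Doob transform of $X$, stopped at $1$, is a strong Markov process. It has no positive jumps and reaches $1$ almost surely. Its Green operator is $g^{-1}G(\mathrm{Id}-dG)^{-1}g$, so its spectrum is $\Lambda$. Its passage time from $0$ has Laplace transform $g(1)/\I_\psi(q-d)=e^{-cq}/P(q)$. \qed

\subsection{Proof of Proposition \ref{prop:closure}}
By \eqref{eq:id}, the given law has Laplace transform $\exp(-\int_0^q\phi(r)dr/r)$, where $\phi$ is the Laplace exponent of a subordinator. For large $c$, $\psi(u)=(u-\phi(u/c))/c$ belongs to $\K$. If $M$ is a Poisson variable of mean $cq$, then
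\[
e^{-cq}\I_\psi(q)=\E\prod_{j=1}^M\Big(1-\frac{\phi(j/c)}j\Big)^{-1}.
\]
This is at least $1$ for all $q\geq0$, so $\kappa_1\geq c$. As $\phi(r)/r$ is non-increasing, we have $\phi(j/c)/j\leq\phi(1/c)\to0$, and
\[
\int_{1/c}^{(M+1)/c}\phi(r)\frac{dr}r\leq\sum_{j=1}^M\frac{\phi(j/c)}j\leq\int_0^{M/c}\phi(r)\frac{dr}r.
\]
The last integral grows at most linearly in $M/c$. Moreover, $M/c\to q$ in probability, with bounded exponential moments of every order. Hence $e^{-cq}\I_\psi(q)\to\exp\int_0^q\phi(r)dr/r$, and \eqref{eq:patie} gives the claim. \qed

\section{Some illustrative examples}

Suppose that $\Lambda$ is admissible and that $e^{cq}P(q)=\I_\psi(q)$ for some $\psi\in\K$ and some $c>0$, large or not. The function $\psi(u)P_c(u/c)-\frac ucP_c((u-1)/c)$ has exponential type zero in the right half-plane and vanishes on the positive integers. By Carlson's theorem, $\psi=\psi_c$. Thus \eqref{eq:psic} gives all solutions with $c>0$.

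\subsection{One or two eigenvalues}
For $\Lambda=\{\lambda\}$ we find
\[
\psi_c(u)=\frac uc\,\frac{u+c\lambda-1}{u+c\lambda},
\]
which belongs to $\K$ for every $c>0$. For two positive numbers $\lambda<\mu$,
\[
\varphi_c(z)=2-\frac{(\lambda+\mu)z+2\lambda\mu}{z^2+(\lambda+\mu-1/c)z+\lambda\mu}.
\]
The fraction is the Laplace transform of a non-negative integrable function exactly when the denominator is non-positive at the zero of the numerator. The half-line of solutions is therefore
\[
c\geq\frac{2(\lambda+\mu)}{(\mu-\lambda)^2}.
\]
So the factor $e^{cq}$ cannot be avoided in general, and the threshold tends to infinity as (A) degenerates.

\subsection{A complex pair}
Let $\Lambda=\{1,\lambda,\bar\lambda\}$ with $\Re\lambda>0$ and $\Im\lambda>0$, and put $\vartheta=\arg(\lambda-1)$. Condition (A) reads $\vartheta<\pi/2$. In that case $e^th(t)=1+2\Re(\lambda e^{-(\lambda-1)t})$ is smallest when $t\Im\lambda=\arg\lambda+\vartheta+\pi/2$. By Remark \ref{rem:weyl}, $\Lambda$ is a spectrum if and only if
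\[
\vartheta<\frac\pi2\quad\text{and}\quad2|\lambda|\sin\vartheta<\exp\Big(\big(\arg\lambda+\vartheta+\tfrac\pi2\big)\cot\vartheta\Big).
\]

\subsection{Bessel functions}
For $b>0$, the exponent $u(u+b-1)$ corresponds to a squared Bessel process. Here $P(q)={}_0F_1(b;q)$, and the spectrum consists of the numbers $j_{b-1,n}^2/4$, where $j_{b-1,n}$ are the positive zeros of $J_{b-1}$. By Theorem \ref{thm:shear}, for every $c>0$,
\[
\psi_c(u)=\frac uc\,\frac{{}_1F_1(1-u;b;-1/c)}{{}_1F_1(-u;b;-1/c)}
\]
belongs to $\K$. It defines a jump process of bounded variation with the same spectrum as the diffusion.

\subsection{Mittag-Leffler functions}
For $1<\varrho<2$, the exponent $\psi(u)=\Gamma(\varrho u+\varrho)/\Gamma(\varrho u)$ gives $\I_\psi=\Gamma(\varrho)E_{\varrho,\varrho}$, see \cite[Section 4]{Patie}. Its spectrum lies in $\Re\lambda>0$ by \eqref{eq:patie}. By the known asymptotics of the zeros \cite{PS}, it consists of two sequences $\lambda\sim(2\pi n)^\varrho e^{\pm i\pi(1-\varrho/2)}$ and finitely many other terms. It is thus regular, with infinitely many non-real terms. Theorem \ref{thm:main} shows that it satisfies (A) and (B).

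\end{document}
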